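\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}^2}
\newcommand{\HZ}[1]{H^2_{\mathcal M}(#1,\Q(2))_{\Z}}

\begin{document}

\noindent{\bf\LARGE Reciprocal polynomials, integral symbols and L-values}
\bigskip
\setcounter{section}{-1}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract} Bornhorn deduced from Beilinson's conjecture that the Mahler measures of $x+1/x+y+1/y+k$ and of certain reciprocal polynomials of genus $2$ are rational multiples of $L'(E,0)$ for explicit elliptic curves $E$. We give a short proof of both theorems. It rests on Jensen's formula, the ultrametric inequality and the Steinberg relation. No bad fibre is examined and no transfer map is used. The integrality hypothesis in the genus $2$ theorem turns out to hold automatically.

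\section{Introduction}

For a non-zero polynomial $P\in\C[x,y]$ the Mahler measure
\[
m(P):=\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\log|P(e^{is},e^{it})|\,ds\,dt
\]
is the average of $\log|P|$ over the torus $\TT=\{|x|=|y|=1\}$. Deninger \cite{Den} recognized it as a regulator integral, and Boyd \cite{Boy98} then found numerically a large supply of identities
\begin{equation}\label{boyd}
m(P)=*\,L'(E,0).
\end{equation}
Here $E$ is an elliptic curve over $\Q$, and $*$ always stands for a non-zero rational number.

Two theorems of Bornhorn's paper \cite{Bor} derive such identities from Beilinson's conjecture. His Theorem 2.2 treats the family $x+1/x+y+1/y+k$. His Theorem 3.1 treats curves of genus $2$, under the additional hypothesis that a certain element of $K_2$ is integral. We prove them as Theorems \ref{family} and \ref{genus2}, the second without that hypothesis. As in \cite{Bor}, the identities (\ref{boyd}) remain conditional on Beilinson's conjecture.

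There are three things to do, and each takes one lemma.
\begin{itemize}
\item \emph{Finding a closed path of integration.} In \cite{Bor} this is done through relative homology and a study of the paths that meet the torus. Liu and Qin \cite[\S3.2]{LQ} locate the branch points in their families for large parameters and double an arc between two of them. In Lemma \ref{cycle} we subtract Deninger's path from its mirror image. This form of doubling needs no information about branch points. The reflection, and a monomial substitution like ours, already occur in \cite[1.7, 1.9]{Bor}.

\item \emph{Proving that the symbol $\{x,y\}$ is integral.} This is the main simplification. In genus $1$ Bornhorn determines the reduction of the curve and of four torsion points, prime by prime, and applies a formula of Schappacher and Scholl \cite{SS}. The recent criterion in \cite{GHLL} rests on the same formula. In genus $2$ Liu and Qin refer to the method of \cite[Theorem 8.3]{DJZ}, which follows a symbol through the blow-ups leading to a regular model. Lemma \ref{tame} replaces these arguments, and also the check at the points of the curve, by a single reduction of the equation $P=0$. At the points of the curve this is the Newton polygon argument of Rodriguez Villegas \cite{RV}; compare \cite{CCGLS}. We observe that it works at every discrete valuation, whatever the residue characteristic. Integrality results were also announced by Rodriguez Villegas (see \cite[Remark 2.3]{Bor}), and we claim no priority for the statement.

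\item \emph{Passing from genus $2$ to an elliptic curve.} Bornhorn's calculation with symbols was shortened by Liu and Qin to the identity $\{1/x,1/y\}=\{x,y\}$. They combine it with the transfer map on integral $K_2$, an idea they credit to Bosman \cite{Bos}. In Lemma \ref{descent} we write down one symbol on the quotient curve instead. The device, a relation $ax+by=1$ with invariant coefficients, goes back to Bass and Tate \cite{BT}. Yang, Liu and Tang \cite[Lemma 3.4]{YLT} use it for a different involution and likewise refer to Bosman.
\end{itemize}
No result of \cite{Bor} is used. From $K$-theory we need only the standard description of the integral subspace and the regulator, which is recalled in chapter \ref{two}.

\bigskip
\noindent{\bf Contents}
\begin{enumerate}
\item Mahler measures and cycles
\item Tame symbols and integrality
\item Elliptic quotients and curves of genus $2$
\end{enumerate}

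\section{Mahler measures and cycles}\label{one}

We begin by expressing $m(P)$ as a period. Throughout,
\[
P=\sum c_{ij}x^iy^j\in\Z[x,y]
\]
is absolutely irreducible, and the smooth projective model $X/\Q$ of the curve $P=0$ has positive genus. In particular no monomial $x^iy^j$ with $(i,j)\ne(0,0)$ is constant on $X$.

The Newton polygon $\mathcal N(P)$ is the convex hull of the points $(i,j)$ with $c_{ij}\neq0$. For a side $F$ of it, let $P_F(t)\in\Z[t]$ be the polynomial whose coefficients are the $c_{ij}$ at the consecutive lattice points of $F$, read in either direction. We shall use the following conditions.
\begin{enumerate}
\item[(H1)] The coefficients at the vertices of $\mathcal N(P)$ are $\pm1$.
\item[(H2)] $P$ is \emph{tempered}: every zero of every $P_F$ is a root of unity.
\item[(H3)] $P$ is \emph{reciprocal}: $P(x,y)/P(1/x,1/y)$ is a monomial.
\end{enumerate}
Under (H3) the map $(x,y)\mapsto(1/x,1/y)$ induces an involution $\iota$ of $X$. Its composite with complex conjugation is a reflection $\rho$ of $X(\C)$, with $x\circ\rho=1/\bar x$ and $y\circ\rho=1/\bar y$. The last condition is
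\begin{enumerate}
\item[(H4)] $\rho$ fixes every point of $X(\C)$ at which $|x|=|y|=1$.
\end{enumerate}
Such a point and its mirror image lie over the same point of the plane curve. Hence \emph{(H4) holds whenever $P=0$ has no singular point on $\TT$.}

For non-zero rational functions $f,g$ on a curve put
\[
\eta(f,g):=\log|f|\,d\arg g-\log|g|\,d\arg f .
\]
This is a closed $1$-form away from the zeros and poles of $f$ and $g$. It is bimultiplicative and alternating in $(f,g)$.

\begin{lemma}\label{cycle}
Assume (H1), (H3) and (H4). There is a $1$-cycle $\gamma$ on $X(\C)$ with integer coefficients, avoiding the zeros and poles of $x$ and $y$, such that
\[
m(P)=\frac1{4\pi}\int_\gamma\eta(x,y).
\]
\end{lemma}

\begin{proof}
Choose $N>\deg_yP$ and put $\xi=xy^{-N}$. The terms of $P(\xi y^N,y)=\sum c_{ij}\xi^iy^{Ni+j}$ have distinct degrees in $y$. The highest and the lowest come from vertices of $\mathcal N(P)$, so their coefficients have the form $\pm\xi^i$. Therefore $y$, and with it $x$, has no zero or pole on $G=\{|\xi|=1\}\subset X(\C)$.

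Orient $G$ by increasing $\arg\xi$, and let $\Gamma$ be the closure of the part where $|y|>1$. Near a point $p\in G$ we can write $\xi=\xi(p)\exp(i\tau^e)$ with a local coordinate $\tau$. So $G$ consists there of $e$ incoming and $e$ outgoing rays. On each of them, close to $p$, the real analytic function $\log|y|$ is positive, negative or identically zero. As $G$ is compact, $\Gamma$ is a finite sum of arcs. If $|y(p)|\neq1$, it contains all of the rays at $p$ or none. Thus $\partial\Gamma$ is supported where $|x|=|y|=1$, and by (H4)
\[
\gamma:=\rho_*\Gamma-\Gamma
\]
is a cycle.

The substitution $x=\xi y^N$ preserves the Haar measure of $\TT$, and $\eta(x,y)=\eta(\xi,y)$. Jensen's formula in the variable $y$ now gives
\[
2\pi\,m(P)=\int_\Gamma\log|y|\,d\arg\xi=-\int_\Gamma\eta(x,y).
\]
The reflection $\rho$ changes the signs of $\log|x|$ and $\log|y|$ and preserves $\arg x$ and $\arg y$. Hence $\rho^*\eta(x,y)=-\eta(x,y)$, and
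$\int_\gamma\eta(x,y)=-2\int_\Gamma\eta(x,y)=4\pi\,m(P)$.
\end{proof}

\section{Tame symbols and integrality}\label{two}

We recall the setting of Beilinson's conjecture from \cite[\S3]{DJZ}. The group $K_2$ of a field is generated by bimultiplicative symbols $\{f,g\}$ subject to the Steinberg relation $\{f,1-f\}=0$. These symbols are skew-symmetric. A discrete valuation $v$ of the field, with residue field $\kappa(v)$, defines a homomorphism from $K_2$ to $\kappa(v)^*$, the tame symbol
\[
\partial_v\{f,g\}=(-1)^{v(f)v(g)}\,\overline{f^{v(g)}g^{-v(f)}} .
\]

Let $E/\Q$ be an elliptic curve. The space $\HZ{E}$ consists of the elements of $K_2(\Q(E))\otimes\Q$ killed by $\partial_v\otimes\Q$ for every prime divisor $v$, horizontal or vertical, of a regular proper model $\mathcal E/\Z$. (In \cite{Bor} the vertical condition is imposed in $K_1'(\mathcal E_p)\otimes\Q$. This is the same condition, because the closed points of $\mathcal E_p$ have finite residue fields and contribute only torsion to $K_1'$.) In particular, a symbol lies in $\HZ{E}$ if its tame symbols at \emph{all} discrete valuations of $\Q(E)$ are roots of unity.

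The regulator pairs a symbol $\{f,g\}\in\HZ{E}$ with a class $\delta\in H_1(E(\C),\Z)$ to give $\frac1{2\pi}\int_\delta\eta(f,g)$. The pairing vanishes on classes fixed by complex conjugation. Beilinson's conjecture for $E$ says that $\HZ{E}$ has dimension one, and that a generator pairs with a generator of the anti-invariant classes to give $*L'(E,0)$. Since $2\delta=(\delta+\bar\delta)+(\delta-\bar\delta)$, the conjecture implies
\begin{equation}\label{B}
\frac1{2\pi}\int_\delta\eta(f,g)\in\Q\cdot L'(E,0)
\end{equation}
for all such $\{f,g\}$ and all $\delta$. We use it only in this form.

\begin{lemma}\label{tame}
Assume (H1) and (H2). Then $\partial_v\{x,y\}$ is a root of unity for every discrete valuation $v$ of $\Q(X)$.
\end{lemma}

\begin{proof}
If $v(x)=v(y)=0$, the tame symbol is $1$. Otherwise write $(v(x),v(y))=d\,(p,q)$ with $d>0$ and $p,q$ coprime. Then $u=x^qy^{-p}$ is a unit at $v$, and $\partial_v\{x,y\}=\pm\bar u^{\,d}$.

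Let $F$ be the side or vertex of $\mathcal N(P)$ on which $pi+qj$ is smallest. Its lattice points are $(i_0+lq,\,j_0-lp)$ for $0\le l\le L$. Divide the equation $P(x,y)=0$ by $x^{i_0}y^{j_0}$. Since $v\ge0$ on $\Z$, the terms outside $F$ now have positive valuation. Hence
\[
\sum_{l=0}^Lc_{i_0+lq,\,j_0-lp}\;\bar u^{\,l}=0\qquad\text{in }\kappa(v).
\]
For a vertex this would read $\pm1=0$. So $F$ is a side, and $P_F(\bar u)=0$. By (H1) and (H2), $P_F$ is up to sign a product of cyclotomic polynomials. Each of them divides some $t^n-1$ in $\Z[t]$, so $\bar u$ is a root of unity.
\end{proof}

The two lemmas already give \cite[Theorem 2.2]{Bor}.

\begin{theorem}\label{family}
Let $k\in\Z\setminus\{0,\pm4\}$ and $P_k=xy^2+(x^2+kx+1)y+x$.
\begin{enumerate}
\item The curve $P_k=0$ is birational over $\Q$ to the elliptic curve
\[
C_k:\ w^2+kzw+kw=z^3+z^2 .
\]
\item If Beilinson's conjecture holds for $C_k$, then $m(P_k)=*\,L'(C_k,0)$.
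\end{enumerate}
\end{theorem}

\begin{proof}
As a polynomial in $y$, $P_k$ has coprime coefficients, and its discriminant $(x^2+(k-2)x+1)(x^2+(k+2)x+1)$ has four simple zeros. So $P_k$ is absolutely irreducible. We use the coordinates of \cite{Bor}, which can be written as $z=k/(x+y)$ and $w=z/y$. Conversely $y=z/w$ and $x=k/z-y$. The equation $P_k=0$ says that $xy=-1/(1+z)$, that is,
\[
y^2-\frac kz\,y-\frac1{1+z}=0 .
\]
Substituting $y=z/w$ gives the equation of $C_k$, whose discriminant is $k^2(k^2-16)\neq0$. This proves 1.

The polynomial $P_k$ is reciprocal, and its four side polynomials all equal $1+t$. The function $P_k/xy=x+1/x+y+1/y+k$ has critical points only at $(\pm1,\pm1)$, where its values $k$ and $k\pm4$ are non-zero. Thus (H1)--(H4) hold. By Lemma \ref{tame} we have $\{x,y\}\in\HZ{C_k}$. Lemma \ref{cycle} and (\ref{B}) then give $m(P_k)\in\Q\cdot L'(C_k,0)$.

Finally, $|k+2\cos t|>2$ on an interval of values of $t$, and there $P_k(e^{it},y)$ has a zero with $|y|>1$. So $m(P_k)>0$ by Jensen's formula, and the rational factor is not zero.
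\end{proof}

\section{Elliptic quotients and curves of genus $2$}\label{three}

Let $P$ be reciprocal, and let $\varphi:X\to X/\iota$ be the quotient map. Consider the non-zero functions
\[
a:=\frac{x(1-y^2)}{x^2-y^2},\qquad b:=\frac{y(x^2-1)}{x^2-y^2}
\]
on $X$. They form the unique solution of the linear system
\begin{equation}\label{system}
ax+by=1,\qquad a/x+b/y=1 .
\end{equation}
As $\iota$ interchanges the two equations, $a$ and $b$ are functions on $X/\iota$.

\begin{lemma}\label{descent}
We have $2\{x,y\}=2\{b,a\}$ in $K_2(\Q(X))$. The form $\eta(x,y)-\eta(b,a)$ is exact away from the zeros and poles of $x,y,a,b$.
\end{lemma}

\begin{proof}
By (\ref{system}) and the Steinberg relation,
\[
0=\{ax,by\}+\{a/x,b/y\}=2\{a,b\}+2\{x,y\}.
\]
The same expansion applies to $\eta$, and $\eta(f,1-f)$ is exact: it is the differential of the Bloch--Wigner dilogarithm of $f$ (see \cite[\S3]{DJZ}).
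\end{proof}

\begin{theorem}\label{quotient}
Assume (H1)--(H4), and suppose that $E=X/\iota$ is an elliptic curve over $\Q$. Then $\{b,a\}\in\HZ{E}$. If Beilinson's conjecture holds for $E$, then $m(P)\in\Q\cdot L'(E,0)$.
\end{theorem}

\begin{proof}
Let $v$ be a discrete valuation of $\Q(E)$, and let $v'$ be a valuation of $\Q(X)$ above it, with ramification index $e$. By Lemma \ref{descent},
\[
(\partial_v\{b,a\})^{2e}=(\partial_{v'}\{b,a\})^2=(\partial_{v'}\{x,y\})^2 .
\]
This is a root of unity by Lemma \ref{tame}, which proves the first claim.

Since $\eta(x,y)$ is closed, we may move the cycle $\gamma$ of Lemma \ref{cycle} slightly so that it also avoids the zeros and poles of $a$ and $b$. Then Lemma \ref{descent} gives
\[
m(P)=\frac1{4\pi}\int_\gamma\eta(x,y)=\frac1{4\pi}\int_{\varphi_*\gamma}\eta(b,a),
\]
and (\ref{B}) applies.
\end{proof}

It remains to identify $X/\iota$ in the situation of \cite[chapter 3]{Bor}. There
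\[
P=A(x)y^2+B(x)y+C(x)\in\Z[x,y]
\]
is tempered, and for some integer $r\ge0$
\begin{equation}\label{setting}
P(x,y)=x^{r+3}y^2P(1/x,1/y),\qquad B^2-4AC=(x+1)^{2r}\tilde D(x),
\end{equation}
where $\tilde D$ has degree $5$ or $6$ and no multiple zero. As before $P$ is absolutely irreducible. The function $U=2Ay+B$ on $X$ satisfies $U^2=B^2-4AC$, so $X$ has genus $2$. The coordinates used in \cite{Bor} are
\[
S=\frac{x+1}{x-1},\qquad T=\frac{8\,U}{(x-1)^3(x+1)^r}.
\]
They generate $\Q(X)$ and satisfy
\begin{equation}\label{model}
T^2=(S-1)^6\,\tilde D\Bigl(\frac{S+1}{S-1}\Bigr).
\end{equation}
From (\ref{setting}) and the relation $C/y=-Ay-B$ we get
\[
\iota^*U=x^{-r-3}(2C/y+B)=-x^{-r-3}U .
\]
The denominator of $T$ is multiplied by the same factor $-x^{-r-3}$. Hence $\iota$ is the map $(S,T)\mapsto(-S,T)$, as is also noted in \cite[\S3.1]{LQ}.

The right side of (\ref{model}) is therefore an even polynomial $h(S^2)$ of degree at most $6$. Since $X$ has genus $2$, $h$ is a cubic without multiple zeros. The fixed field of $\iota$ is $\Q(S^2,T)$, so $X/\iota$ is the elliptic curve
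\[
E_1:\ w^2=h(z),
\]
and $\varphi(S,T)=(S^2,T)$. These are the curve $E_1$ and the map $\varphi_1$ of \cite{Bor}. We arrive at \cite[Theorem 3.1]{Bor}, with no integrality hypothesis.

\begin{theorem}\label{genus2}
Let $P=Ay^2+By+C\in\Z[x,y]$ be tempered and satisfy (\ref{setting}), with $\tilde D$ of degree $5$ or $6$ and without multiple zeros. Suppose that
\begin{enumerate}
\item $P$ is absolutely irreducible,
\item the coefficients at the vertices of $\mathcal N(P)$ are $\pm1$,
\item the curve $P=0$ has no singular point on $\TT$, and
\item $m(P)\ne0$.
\end{enumerate}
If Beilinson's conjecture holds for $E_1$, then $m(P)=*\,L'(E_1,0)$.
\end{theorem}

\begin{proof}
Conditions (H1)--(H4) hold and $X/\iota=E_1$, so Theorem \ref{quotient} applies. The rational factor is not zero by 4.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The element assumed to be integral in \cite{Bor} is the transfer $\varphi_*\{x,y\}$. In $K_2(\Q(E_1))\otimes\Q$ it equals $\varphi_*\varphi^*\{b,a\}=2\{b,a\}$. By Theorem \ref{quotient} that assumption follows from the others.

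\item Hypothesis 4 is also redundant. An integer polynomial of measure zero is, up to sign and a monomial factor, a product of cyclotomic polynomials evaluated at monomials \cite{Boy81}. It cannot define a curve of positive genus.

\item Hypothesis 3 serves only to give (H4), and it can be replaced by $\tilde D(-1)>0$. Indeed, the identity $4AP=U^2-(x+1)^{2r}\tilde D$ shows that a singular point of $P=0$ has $x=-1$. The points of $X$ with $x=-1$ have $S=0$ and $T^2=\tilde D(-1)$. If this number is positive, they are fixed by $\rho:(S,T)\mapsto(-\bar S,\bar T)$.
\end{enumerate}
\end{remark}

\begin{thebibliography}{99}

\bibitem{BT} H. Bass and J. Tate, \emph{The Milnor ring of a global field}, in: Algebraic $K$-theory II, Lecture Notes in Math. 342, Springer, 1973, 349--446.

\bibitem{Bor} H. Bornhorn, \emph{Mahler measures, K-theory and values of L-functions}, arXiv:1503.06069.

\bibitem{Bos} J. Bosman, \emph{Boyd's conjecture for a family of genus 2 curves}, thesis, Universiteit Utrecht, 2004 (cited after \cite{LQ} and \cite{YLT}).

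\bibitem{Boy81} D. W. Boyd, \emph{Kronecker's theorem and Lehmer's problem for polynomials in several variables}, J. Number Theory 13 (1981), 116--121.

\bibitem{Boy98} D. W. Boyd, \emph{Mahler's measure and special values of L-functions}, Experiment. Math. 7 (1998), 37--82.

\bibitem{CCGLS} D. Cooper, M. Culler, H. Gillet, D. D. Long and P. B. Shalen, \emph{Plane curves associated to character varieties of 3-manifolds}, Invent. Math. 118 (1994), 47--84.

\bibitem{Den} C. Deninger, \emph{Deligne periods of mixed motives, K-theory and the entropy of certain $\Z^n$-actions}, J. Amer. Math. Soc. 10 (1997), 259--281.

\bibitem{DJZ} T. Dokchitser, R. de Jeu and D. Zagier, \emph{Numerical verification of Beilinson's conjecture for $K_2$ of hyperelliptic curves}, Compos. Math. 142 (2006), 339--373; arXiv:math/0405040.

\bibitem{GHLL} A. Graham, A. Horawa, P. Lack and Z. Luo, \emph{Classes in $K_2$ of universal elliptic curves}, arXiv:2612.27556.

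\bibitem{LQ} H. Liu and H. Qin, \emph{Mahler measure of families of polynomials defining genus 2 and 3 curves}, arXiv:1910.10884.

\bibitem{RV} F. Rodriguez Villegas, \emph{Modular Mahler measures I}, in: Topics in Number Theory, Kluwer, 1999, 17--48.

\bibitem{SS} N. Schappacher and A. J. Scholl, \emph{The boundary of the Eisenstein symbol}, Math. Ann. 290 (1991), 303--321.

\bibitem{YLT} Q. Yang, H. Liu and G. Tang, \emph{A shifted Mahler measure identity for Boyd's family}, arXiv:2202.09974.

\end{thebibliography}

\end{document}
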